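# Modular Characters of Type P

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the irreducible characters of the periplectic supergroup $P(n)$, for all $n$ and in every odd characteristic $p$, by an explicit recursion in affine Soergel modules of type $A$. We deduce that for large $p$ the decomposition numbers do not depend on $p$.

## 1. Introduction

### 1.1. Overview

Fix an algebraically closed field $\Bbbk$ of characteristic $p>2$. Let $G=P(n)$ be the periplectic supergroup over $\Bbbk$, with even subgroup $G_0=GL_n$ and Lie superalgebra $\mathfrak p(n)$. In characteristic zero the finite-dimensional irreducible characters were found in [BDE]. Davidson, Kujawa and Muth [DKM] constructed a Kostant form for $U(\mathfrak p(n))$ in the course of proving their Howe duality, and proposed studying the resulting modular representation theory.

The basic problem of that theory is to find the irreducible characters. The simple modules are classified [Sh], as are the blocks [MZ]. Kac modules and generic simple modules are studied in [RSYZ, Z]. To our knowledge a full list of characters is available only for $n\le3$; the case $n=3$ is recent work of Ren [Re], who also allows nonzero $p$-characters.

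For a reductive group, the characters of tilting modules are computed by affine Soergel bimodules [RW1, EL, RW2], and these determine the irreducible characters [So]. For large $p$ the answer is independent of $p$, by the theorem of Andersen, Jantzen and Soergel [AJS]. This paper proves analogues of all three results for $P(n)$.

### 1.2. Main Results

In Section 3 we define two elementary functors $F_1,F_2$ on graded $\Bbbk[x_1,\dots,x_n]$-modules which carry a generic decomposition into weight spaces. The functor $F_c$ raises one coordinate of a weight by $c$. Iterating $F_1$ and taking summands gives the *Soergel modules*. Each $p$-regular partition $\lambda$ labels an indecomposable Soergel module $\mathsf B(\lambda)$, whose Weyl character $\chi(\mathsf B(\lambda))$ is the character of the tilting $GL_n$-module $T_0(\lambda)$.

The passage from $GL_n$ to $P(n)$ uses only $F_2$ and one quadratic relation. Starting from $\mathsf M_0=\mathsf B(\lambda)$, we construct maps $\mathsf M_k\to F_2\mathsf M_{k-1}$ by taking the smallest Soergel module which covers the solutions of the relation (Definition 3.3.1). Put $\mathsf t(\mathsf B(\lambda))=\sum_k\chi(\mathsf M_k)$.

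The first result concerns the indecomposable tilting $G$-module $T(\lambda)$ attached to an *admissible* partition. Every partition is admissible if $p>\binom{n+1}2$, and every sufficiently dominant one is admissible for any odd $p$.

**Theorem A.** *If $\lambda$ is admissible, then*
$$\operatorname{ch}T(\lambda)=\mathsf t(\mathsf B(\lambda))\prod_{i<j}(1+e^{\varepsilon_i+\varepsilon_j}).$$

Theorem 6.1.1 is a finer statement, which reads off a Kac filtration of $T(\lambda)$ from the $\mathsf M_k$.

Let $\widehat Z(\mu)$ and $\widehat L(\lambda)$ be the baby Verma modules and the simple modules for $G_1T$. The multiplicities $[\widehat Z(\mu):\widehat L(\lambda)]$ give all irreducible characters of $G$ by (2.1) and (2.2). For restricted $\lambda$ and $r\geq1$ set
$$\lambda^\sharp=(p^r-1)\rho+w_0\lambda-(p-1)w_0\rho .$$
Twisting by the determinant, we may assume that $\lambda^\sharp$ is a partition.

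**Theorem B.** *Let $p$ be any odd prime. Choose $r$ with $p^{r-1}\ge 2n$; if $p\ge3n$, one may also take $r=1$. If $\lambda$ is restricted and $\lambda^\sharp$ is a partition, then*
$$\sum_\mu[\widehat Z(\mu):\widehat L(\lambda)]\,e^\mu=e^{(p-1)\rho}\,\frac{\mathsf t(\mathsf B(\lambda^\sharp))}{\chi((p^r-1)\rho)}.$$

The prime enters the recursion in two ways: through the field of coefficients, and through the period with which the coordinates of weights are read. For large $p$ both dependences can be removed. Put $\ell=n(n^2+n+2)$. For $p\ge\ell$, a *stretch* is a strictly increasing map $\phi:\mathbb Z\to\mathbb Z$ with $\phi(u+\ell)=\phi(u)+p$ which fixes $0,\dots,n-1$. It acts on weights by $\phi\cdot\lambda=\phi(\lambda+\rho)-\rho$, where $\phi$ is applied to each coordinate. We call it *adapted* to $\lambda$ if $\phi(u+n^2+n)=\phi(u)+n^2+n$ for every coordinate $u$ of $\lambda+\rho$. Every weight has the form $\phi\cdot\lambda$ with $\phi$ adapted to $\lambda$.

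**Theorem C.** *For each $n$ there are integers $p_0$ and $d_{\mu\lambda}$ such that, for every prime $p>p_0$, every weight $\lambda$, and every stretch $\phi$ adapted to $\lambda$,*
$$\sum_\nu[\widehat Z(\nu):\widehat L(\phi\cdot\lambda)]\,e^\nu=\sum_\mu d_{\mu\lambda}\,e^{\phi\cdot\mu}.$$
*The $d_{\mu\lambda}$ are invariant under simultaneous translation by $\ell\mathbb Z^n$. They are given by the formula of Theorem B with $r=1$, with $p$ replaced by $\ell$, and with coefficients in $\overline{\mathbb Q}$.*

Thus, for each $n$, one finite computation in characteristic zero gives the irreducible characters of $P(n)$ in all large characteristics.

The proofs deform $G$-modules to Harish-Chandra bimodules. The even part of the argument, in Section 4, is a version for $GL_n$ of the method of Bezrukavnikov–Riche [BR]; see also [BF, L]. We prove it directly because we need small primes, and claim no novelty for its conclusions. The main new step is Section 5. There the cohomology of deformed Kac modules is computed from a complete intersection, and its first two degrees are expressed through $F_2$.

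Several other ideas are borrowed. Building an object by successive covers goes back to [Ri, BM]. Rescaling by units to make a relation homogeneous is familiar from [BK], and a graded form of the periplectic translation functors in characteristic zero appears in [NS]. The deduction of Theorem B from Theorem A adapts Sobaje's argument [So].

### 1.3. Further Questions

Like the $p$-Kazhdan–Lusztig polynomials, our answer is computed by linear algebra over a polynomial ring. We do not obtain a closed formula, and we do not estimate $p_0$. It is natural to ask whether the recursion has a meaning in terms of parity sheaves, and whether the $d_{\mu\lambda}$ are decomposition numbers for the quantum superalgebra of [AGG] at a root of unity.

## 2. The Supergroup of Type P

### 2.1. Preliminaries

We assume $n\ge2$, since the simple modules for $P(1)$ are one-dimensional. Put $N=\binom{n+1}2$. Let $V=\Bbbk^n$, $G_0=GL(V)$ and $\mathfrak g_0=\mathfrak{gl}(V)$. Let $T$ be the diagonal torus, with character group $X=\bigoplus_i\mathbb Z\varepsilon_i$. Put $\rho=(n-1,\dots,1,0)$ and $\omega=(1,\dots,1)$. Write $w\cdot\mu=w(\mu+\rho)-\rho$ for $w\in S_n$, and let $w_0$ be the longest element.

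The *level* of a weight is $|\mu|=\sum\mu_i$. A *partition* is a dominant weight with $\lambda_n\ge0$. A weight is *restricted* if $0\le\lambda_i-\lambda_{i+1}<p$ for all $i$. For arbitrary $\xi,\mu\in X$ put
$$\operatorname{alt}(\xi)=\sum_{w\in S_n}\operatorname{sgn}(w)e^{w\xi},\qquad \chi(\mu)=\operatorname{alt}(\mu+\rho)/\operatorname{alt}(\rho).$$

Write $L_0(\lambda)$, $T_0(\lambda)$ and $\mathrm{St}_r=L_0((p^r-1)\rho)$ for the simple, indecomposable tilting, and Steinberg modules of $G_0$. Let $G_{0,r}$ be the $r$th Frobenius kernel. Write $\widehat L_{0,r}(\mu)$ and $\widehat Z_{0,r}(\mu)$ for the simple and baby Verma $G_{0,r}T$-modules. Let $\mathcal T$ be the category of summands of finite direct sums of tensor powers of $V$. We use the following standard facts; see [J, II.4, II.9–II.11, II.E] and [D].

- **(F1)** Modules with a good filtration are closed under tensor products and summands, and $H^1(G_0,-)$ vanishes on them. They include tilting modules, $S(V^*)$, and $U(\mathfrak g_0)$.
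- **(F2)** $T_0(\lambda)\in\mathcal T$ if and only if $\lambda$ is a $p$-regular partition, that is, no nonzero part occurs $p$ or more times.
- **(F3)** $T_0(\lambda)$ is injective over $G_{0,1}$ if and only if $\lambda-(p-1)\rho$ is dominant. If that weight is restricted and $p\ge2n-2$, then $T_0(\lambda)$ is indecomposable over $G_{0,1}$.
- **(F4)** The module $\mathrm{St}_r=\widehat Z_{0,r}((p^r-1)\rho)$ is injective and projective over $G_{0,r}T$, and $\operatorname{ch}\widehat Z_{0,r}(\mu)=e^{\mu-(p^r-1)\rho}\operatorname{ch}\mathrm{St}_r$. A finite-dimensional injective $G_{0,r}T$-module $Q$ satisfies
$$\operatorname{ch}Q=\sum_\mu\dim\operatorname{Hom}(\widehat Z_{0,r}(\mu),Q)\operatorname{ch}\widehat Z_{0,r}(\mu).$$
- **(F5)** An indecomposable injective $G_{0,r}T$-module is determined by its highest weight. For $p^r$-restricted $\lambda$, the injective hull of $\widehat L_{0,r}(\lambda)$ has highest weight $(p^r-1)(\rho-w_0\rho)+w_0\lambda$.

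### 2.2. Definition of $P(n)$

We use the realization denoted $\tilde{\mathfrak p}(n)$ in [DKM]:
$$\mathfrak g=\left\{\begin{pmatrix}A&C\\B&-A^{t}\end{pmatrix}:B^t=B,\ C^t=-C\right\}=\mathfrak g_-\oplus\mathfrak g_0\oplus\mathfrak g_+ .$$
Here $\mathfrak g_-=\{B\}\cong(S^2V)^*$ and $\mathfrak g_+=\{C\}\cong\Lambda^2V$ are odd and abelian, and $[B,C]=CB\in\mathfrak g_0$.

A $G$-supermodule is a rational $G_0$-supermodule with an equivariant action of $\mathfrak g$ extending the action of $\mathfrak g_0$ [MS]. Replacing $G_0$ by $G_{0,r}T$ defines $G_rT$-supermodules. Since $\operatorname{tr}(CB)=0$, the determinant is a character of $G$.

The odd operators change the level by $2$. So every supermodule is the sum of one whose level $d$ component has parity $\lfloor d/2\rfloor$ and the parity shift of another such. We therefore ignore parity.

### 2.3. Kac Modules and Simple Modules

The thin and thick Kac modules of a $\mathfrak g_0$-module $M$ are
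$$K(M)=U(\mathfrak g)\otimes_{U(\mathfrak g_0\oplus\mathfrak g_-)}M=\Lambda\mathfrak g_+\otimes M,\qquad K'(M)=U(\mathfrak g)\otimes_{U(\mathfrak g_0\oplus\mathfrak g_+)}M=\Lambda\mathfrak g_-\otimes M.$$

Since $\mathfrak g_+$ acts nilpotently, a finite-dimensional module $L$ is simple exactly when its component of highest level is simple, generates $L$, and equals $L^{\mathfrak g_+}$. Hence the simple modules for $G$ and $G_rT$ are the heads $L(\lambda)$ of $K'(L_0(\lambda))$ and $\widehat L_r(\lambda)$ of $K'(\widehat L_{0,r}(\lambda))$. For restricted $\lambda$, the same criterion and Steinberg's theorem for $G_0$ give
$$L(\lambda+p\nu)\cong L(\lambda)\otimes L_0(\nu)^{(1)},\qquad \widehat L_r(\lambda+p\nu)\cong L(\lambda)\otimes\widehat L_{0,r-1}(\nu)^{(1)}.\tag{2.1}$$

Put $\widehat Z_r(\mu)=K'(\widehat Z_{0,r}(\mu))$, and omit the subscript when $r=1$. The numbers $[\widehat Z(\mu):\widehat L(\lambda)]$ are invariant under simultaneous translation by $pX+\mathbb Z\omega$. Order $X$ using the roots $\varepsilon_i-\varepsilon_j$ ($i<j$) and $\varepsilon_i+\varepsilon_j$ ($i\le j$). Intervals are finite, so
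$$\dim\widehat L(\lambda)_\nu=\dim\widehat Z(\lambda)_\nu-\sum_{\nu\le\mu<\lambda}[\widehat Z(\lambda):\widehat L(\mu)]\dim\widehat L(\mu)_\nu\tag{2.2}$$
is a finite recursion for the irreducible characters.

### 2.4. Tilting Modules

We have $\Lambda^{\rm top}\mathfrak g_-=\det^{-n-1}$ and $\Lambda^{\rm top}\mathfrak g_+=\det^{n-1}$. Define
$$I(M)=U(\mathfrak g)\otimes_{U(\mathfrak g_0)}({\det}^{n+1}\otimes M)=\Lambda\mathfrak g_+\otimes\Lambda\mathfrak g_-\otimes{\det}^{n+1}\otimes M.$$
The PBW theorem, with the factors in either order, gives (I1) and (I2) below. Property (I3) says that $U(\mathfrak g)$ is a twisted Frobenius extension of $U(\mathfrak g_0)$ [BeF]. For $I(M)$ itself all the maps and splittings are natural in $M$.

- **(I1)** $I(M)$ is free over $\Lambda\mathfrak g_+$ and over $\Lambda\mathfrak g_-$, and
$$I(M)/\mathfrak g_+I(M)\cong\Lambda(S^2V)\otimes M,\qquad I(M)^{\mathfrak g_-}\cong\Lambda(\Lambda^2V)\otimes M.$$
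If $M$ has a single level, then it is the lowest component of $I(M)$.
- **(I2)** If $Y$ is a summand of $I(M)$, then over the even subgroup the action map $\Lambda^{\rm top}\mathfrak g_-\otimes Y\to Y^{\mathfrak g_-}$ is split surjective, and $\Lambda^{\rm top}\mathfrak g_+\otimes Y/\mathfrak g_+Y\to Y$ is split injective.
- **(I3)** Composing with the projection onto the two top exterior powers is a bijection $\operatorname{Hom}_G(Y,I(M))\to\operatorname{Hom}_{G_0}(Y,\Lambda^{\rm top}\mathfrak g_+\otimes M)$. The same holds for $G_rT$.

Suppose that $M$ has level $d$ and $Y$ is a summand of $I(M)$. Let $Y_k$ be its component of level $d+2k$, and let $Y^{(k)}$ be the submodule generated by $Y_0,\dots,Y_k$. We call $M_k=Y_k/\mathfrak g_+Y_{k-1}$ the *$k$th layer* of $Y$. Freeness over $\Lambda\mathfrak g_+$ gives
$$Y^{(k)}/Y^{(k-1)}\cong K(M_k).\tag{2.3}$$

**Definition 2.4.1.** A partition $\lambda$ is *admissible* if $\Lambda(S^2V)\otimes T_0(\lambda)$ and $\Lambda(\Lambda^2V)\otimes T_0(\lambda)$ lie in $\mathcal T$. In that case $T(\lambda)$ is the indecomposable summand of $I(T_0(\lambda))$ with lowest component $T_0(\lambda)$.

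By (I1), $T(\lambda)$ has a filtration by thin Kac modules of tilting $G_0$-modules, and another by thick ones. This justifies calling it a tilting module.

**Lemma 2.4.2.** *If $p>N$, every partition is admissible. If $p^r\ge n+2$, every partition $\lambda=(p^r-1)\rho+\gamma$ with $\gamma$ dominant is admissible.*

*Proof.* Let $W$ be either exterior algebra. If $p>N$, then $W$ and $T_0(\lambda)$ both lie in $\mathcal T$.

In general, the weights $\nu$ of $W$ have coordinates in $[0,n+1]$. So in the second case $(p^r-1)\rho\pm\nu$ is dominant, and Kempf's vanishing theorem shows that $\mathrm{St}_r\otimes W$ and its dual have good filtrations. Now $T_0(\lambda)\otimes W$ is a summand of $\mathrm{St}_r\otimes W\otimes T_0(\gamma)$. It is therefore tilting and injective over $G_{0,1}$. It is also polynomial, so (F3) and (F2) apply. ∎

## 3. Soergel Modules

In this section $\mathbb F$ is any field and $\ell\ge3$ is any integer, called the *period*. In Sections 4–6 we take $\mathbb F=\Bbbk$ and $\ell=p$.

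### 3.1. Lattices

Let $R=\mathbb F[x_1,\dots,x_n]$ with $\deg x_i=1$, and let $\mathbb K$ be its fraction field. The *residues* of $\mu\in X$ are $\bar\mu_i=\mu_i+n-i\in\mathbb Z/\ell$. Their multiset is the *content* of $\mu$.

A *lattice* is a finitely generated torsion-free graded $R$-module $\mathsf M$ with a decomposition
$$\mathsf M\otimes_R\mathbb K=\bigoplus_{\mu\in X}\mathsf M_\mu$$
into subspaces spanned by homogeneous elements. We require that, for each content, $\mathsf M$ is stable under projection onto the weights of that content. Write $m=\sum m_\mu$. Morphisms are $R$-linear maps preserving weights, and they form finitely generated graded $R$-modules. Direct summands are formed with morphisms of degree zero.

Let $\mathbf 1$ be $R$ placed in weight $0$. The *Weyl character* of a lattice is
$$\chi(\mathsf M)=\sum_{\mu\in X}(\dim_{\mathbb K}\mathsf M_\mu)\,\chi(\mu).$$

### 3.2. The Functors $F_1$ and $F_2$

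Let $c\in\{1,2\}$. Take $n$ copies $[1]\mathsf M_\mu,\dots,[n]\mathsf M_\mu$ of each weight space. For homogeneous $m\in\mathsf M_\mu$, give $[j]m$ the weight $\mu+c\varepsilon_j$ and the degree $\deg m-\#\{i\ne j:\bar\mu_i=\bar\mu_j\}$. For $a\in\mathbb Z/\ell$, let $F_{c,a}\mathsf M$ be the $R$-span of the elements
$$\sum_\mu\ \sum_{j:\ \bar\mu_j=a}x_j^t\,[j]m_\mu\qquad(m\in\mathsf M,\ t\ge0).$$
Put $F_c=\bigoplus_aF_{c,a}$. The exponents $t<n$ suffice, and by the Vandermonde determinant $F_c\mathsf M$ spans $\bigoplus_{j,\mu}[j]\mathsf M_\mu$ over $\mathbb K$. Thus $F_c$ is an endofunctor of the category of lattices.

**Definition 3.2.1.** A *Soergel module* is a summand of a finite direct sum of grading shifts of the lattices $F_1^d\mathbf 1$, $d\ge0$.

These are a form of the singular Soergel bimodules of the extended affine symmetric group, with the generic decomposition kept as data, as in the work of Abe [A1, A2]. We will not use this interpretation.

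A *cover* of a lattice $\mathsf Z$ is a degree zero morphism $f:\mathsf M\to\mathsf Z$ from a Soergel module with two properties: every morphism from a Soergel module to $\mathsf Z$ factors through $f$, and $f$ kills no nonzero summand of $\mathsf M$.

Suppose all weights of $\mathsf Z$ have level $d\geq 0$. The functor $\operatorname{Hom}(F_1^d\mathbf 1,-)$ identifies Soergel modules of level $d$ with finitely generated graded projective modules over $\Gamma_d=\operatorname{End}(F_1^d\mathbf 1)$. Covers of $\mathsf Z$ correspond to projective covers of $\operatorname{Hom}(F_1^d\mathbf 1,\mathsf Z)$. So they exist and are unique up to isomorphism.

### 3.3. The Recursion

For $i\ne j$ put
$$q_{ij}(\mu)=\begin{cases}x_j-x_i,&\bar\mu_j-\bar\mu_i\in\{0,2\};\\1,&\text{otherwise.}\end{cases}$$
Let $\operatorname{Rel}(\mathsf M)\subset F_2F_2\mathsf M\otimes_R\mathbb K$ be the span of the vectors
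$$q_{ij}(\mu)\,[j][i]m-q_{ji}(\mu)\,[i][j]m\qquad(i<j,\ m\in\mathsf M_\mu).\tag{3.1}$$
Up to a term symmetric in $i$ and $j$, the degree of $[j][i]m$ is $-1$ if $\bar\mu_j=\bar\mu_i+2$, and $0$ otherwise. So (3.1) is homogeneous whenever $m$ is.

**Definition 3.3.1.** Let $\mathsf B$ be an indecomposable Soergel module. Put $\mathsf M_{-1}=0$, $\mathsf M_0=\mathsf B$ and $f_0=0$. For $k\ge1$, let $f_k:\mathsf M_k\to\mathsf Z_k$ be a cover of the lattice
$$\mathsf Z_k=\{z\in F_2\mathsf M_{k-1}:F_2(f_{k-1})(z)\in\operatorname{Rel}(\mathsf M_{k-2})\}.$$
We call $(\mathsf M_k,f_k)$ the *sequence of $\mathsf B$*, and set $\mathsf t(\mathsf B)=\sum_{k=0}^N\chi(\mathsf M_k)$.

**Example 3.3.2.** Let $n=2$, $\ell=3$ and $\mathsf B=\mathbf 1$, and ignore grading shifts. Write $\mathsf R_\mu$ for $R$ in weight $\mu$. Write $\mathsf D_{\mu,\nu}$ for $\{(g,h)\in R^2:g\equiv h \bmod x_1-x_2\}$ in weights $\mu,\nu$. Then $\mathsf Z_1=\mathsf R_{20}\oplus\mathsf R_{02}$, and
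$$\mathsf M_1=\mathsf R_{20}\oplus\mathsf D_{11,02},\qquad\mathsf M_2=\mathsf Z_2=\mathsf R_{31}\oplus\mathsf D_{22,13},\qquad\mathsf M_3=\mathsf Z_3=\mathsf R_{33}.$$
Both summands of type $\mathsf D$ have Weyl character zero. Hence $\mathsf t(\mathbf 1)=\chi(0,0)+\chi(2,0)+\chi(3,1)+\chi(3,3)$.

### 3.4. Completion

The same definitions make sense, without gradings, over $\widehat R=\mathbb F[[x_1,\dots,x_n]]$ and its fraction field $\widehat{\mathbb K}$. By flatness, $-\otimes_R\widehat R$ commutes with $F_c$, with morphism spaces, and with the formation of $\mathsf Z_k$.

Projective covers over $\Gamma_d$ and over $\Gamma_d\otimes_R\widehat R$ are both detected by the finite-dimensional graded algebra $\Gamma_d/(x_1,\dots,x_n)$. Its radical is graded, and its simple modules are gradable, uniquely up to shift. Consequently completion preserves covers, and it induces a bijection from indecomposable Soergel modules up to shift to indecomposable completed Soergel modules.

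## 4. Harish-Chandra Bimodules

### 4.1. Definitions

Let $U=U(\mathfrak g_0)$ and $\mathcal Z=U^{G_0}$. Using the trace form, identify $\operatorname{gr}U$ with the ring $\mathcal O$ of polynomial functions of a matrix $A$. Then $\operatorname{gr}\mathcal Z=\mathcal O^{G_0}$. The Harish-Chandra isomorphism identifies $\mathcal Z$ with the symmetric polynomials, with $z$ acting on a highest weight vector of weight $\eta$ by $z(\eta+\rho)$. For $GL_n$ these facts hold in every characteristic.

Make $\widehat R$ a flat $\mathcal Z$-algebra by $z\mapsto z(\rho+x)$, and put $\widehat U=U\otimes_{\mathcal Z}\widehat R$. A *bimodule* will mean a $(U,\widehat U)$-bimodule with a compatible rational $G_0$-action whose differential is $m\mapsto\xi m-m\xi$. A *$\mathfrak g$-bimodule* is defined in the same way with $U(\mathfrak g)$ on the left.

If $W$ is a $G_0$-module and $M$ is a bimodule, then so is $W\otimes M$, with the diagonal left action. The constructions $K$ and $I$, and the statements (I1)–(I3) and (2.3), apply to bimodules by naturality. We have
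$$\operatorname{Hom}(W\otimes\widehat U,M)=\operatorname{Hom}_{G_0}(W,M).$$
Modules of covariants are finitely generated, so morphism spaces between the $W\otimes\widehat U$ with $\dim W<\infty$ are finite over $\widehat R$. The same is then true for the $I(W\otimes\widehat U)$. Their indecomposable summands therefore have local endomorphism rings.

Let $Q_d=V^{\otimes d}\otimes\widehat U$, and let $\mathcal H$ be the category of summands of finite direct sums of the $Q_d$. Define
$$\kappa(M)=(S(V^*)\otimes M)^{G_0}.$$
This is the space of equivariant polynomial functions of a vector $v\in V$ with values in $M$. It commutes with flat base change over $\mathcal Z$. By (F1):

$(\ast)$ *A short exact sequence of bimodules whose first term lies in $\mathcal H$ remains exact under $\kappa$, and under $\operatorname{Hom}(Q,-)$ for all $Q\in\mathcal H$.*

The bimodule $V\otimes M$ has the natural endomorphism
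$$y=\sum_{a,b}e_{ab}\otimes e_{ba}+n-1,$$
formed with the left action on $M$. This gives commuting endomorphisms $y_1,\dots,y_d$ of $V^{\otimes d}\otimes U$, where the factors $V$ are numbered from the right.

### 4.2. Cyclic Vectors

Let $g(v,A)$ be the matrix with columns $v,Av,\dots,A^{n-1}v$, and let $D(v,A)$ be its determinant. A matrix $A$ has no cyclic vector exactly when some $A-c$ has corank at least $2$. Such matrices have codimension $3$.

**Lemma 4.2.1.** *For $W\in\mathcal T$, the right $\mathcal Z$-module $\kappa(W\otimes U)$ is free of rank $\dim W$. For $W=V^{\otimes d}$ it has the basis $y_d^{t_d}\cdots y_1^{t_1}(v^{\otimes d}\otimes1)$, $0\le t_i<n$.*

*Proof.* The map $g$ and the characteristic polynomial identify $\{D\ne0\}$ equivariantly with $G_0\times\Bbbk^n$. So, for a polynomial module $W$, the equivariant polynomial maps $V\times\mathfrak g_0\to W$ form a free $\mathcal O^{G_0}$-module. A basis is given by the maps $g(v,A)w$, where $w$ runs over a weight basis of $W$.

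For $W=V^{\otimes d}$ this basis consists of the maps $A^{t_d}v\otimes\dots\otimes A^{t_1}v$. These are the symbols of the listed elements. Hence those elements form a basis, and $\operatorname{gr}\kappa(W\otimes U)$ consists of all equivariant maps. The last property passes to sums and summands. ∎

**Lemma 4.2.2.** *Let $Y$ be a $G_0$-equivariant right $U$-module with a compatible $G_0$-stable nonnegative filtration. Suppose $\operatorname{gr}Y$ is a finitely generated reflexive $\mathcal O$-module. Then*
$$\operatorname{Hom}(V^{\otimes d}\otimes U,Y)\to\operatorname{Hom}_{\mathcal Z}(\kappa(V^{\otimes d}\otimes U),\kappa(Y))$$
*is injective with torsion-free cokernel. The same holds after base change to $\widehat R$.*

*Proof.* Let $Y'$ be $Y$ or $Y/Yz$, where $0\ne z\in\mathcal Z$ has symbol $\bar z$. Then $\operatorname{gr}Y'$ is $\operatorname{gr}Y$ or $\operatorname{gr}Y/\bar z\operatorname{gr}Y$. By reflexivity its associated primes have height at most one. Therefore $D$ is not a zero divisor on $S(V^*)\otimes\operatorname{gr}Y'$.

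Suppose $f:V^{\otimes d}\otimes U\to Y'$ is nonzero and $\kappa(f)=0$. Its symbol $\bar f:V^{\otimes d}\otimes\mathcal O\to\operatorname{gr}Y'$ is nonzero and kills every $A^{t_d}v\otimes\dots\otimes A^{t_1}v$. Cramer's rule gives $D^d\bar f=0$, a contradiction.

The case $Y'=Y$ proves injectivity. If $\kappa(f)=hz$ for a $\mathcal Z$-linear map $h$, the case $Y'=Y/Yz$ shows that $f=f'z$, and then $h=\kappa(f')$. Finally, flat extension of domains preserves torsion-freeness. ∎

### 4.3. Comparison with Soergel Modules

Put $u_j(\mu)=\bar\mu_j+x_j\in\widehat R$.

**Proposition 4.3.1.** *The functor $\kappa$ gives an equivalence from $\mathcal H$ to the category of completed Soergel modules. There is a natural isomorphism*
$$\kappa(V\otimes M)\cong F_1\kappa(M),\qquad y^t(v\otimes m)\mapsto\sum_{\mu,j}u_j(\mu)^t[j]m_\mu.\tag{4.1}$$

*Proof.* For $w\in S_n$, let $\mathbb M_w$ be the Verma module over $U\otimes\widehat R$ of highest weight $w(\rho+x)-\rho$. It is a $\widehat U$-module. We grade it by $X$, placing the generator in degree $w\cdot0$.

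The tensor product of $V$ with a Verma module of highest weight $\eta$ has a Verma filtration, and $y$ acts by $(\eta+\rho)_j$ on the section of highest weight $\eta+\varepsilon_j$. So over $\widehat{\mathbb K}$ the module $V^{\otimes d}\otimes\mathbb M_w$ is a direct sum of Verma modules indexed by words $\mathbf j=(j_1,\dots,j_d)$. Put $\mu^s=\varepsilon_{j_1}+\dots+\varepsilon_{j_s}$. The summand indexed by $\mathbf j$ is generated in degree $w\cdot\mu^d$, and $y_s$ acts on it by $u_{j_s}(\mu^{s-1})$.

We obtain $n^d$ distinct characters of the commutative algebra $\mathcal Y=\widehat R[y_1,\dots,y_d]\subset\operatorname{End}(Q_d)$. By Lemmas 4.2.1 and 4.2.2, $\kappa(Q_d)$ is a faithful cyclic $\mathcal Y$-module of rank $n^d$. Hence these characters embed $\kappa(Q_d)\cong\mathcal Y$ in $\bigoplus_{\mathbf j}\widehat{\mathbb K}[j_d]\cdots[j_1]$.

The polynomials $\prod_j(y-a-x_j)$, $a\in\mathbb F_p$, are pairwise comaximal in $\widehat R[y]$. By the Chinese remainder theorem, the right sides of (4.1) span $F_1\kappa(M)$. By induction on $d$, the image of $\kappa(Q_d)$ is the completion of $F_1^d\mathbf 1$.

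Next we find $\operatorname{End}(Q_d)\otimes\widehat{\mathbb K}$. It contains the projections onto the individual words. The flip $s_i$ of adjacent factors satisfies $y_{i+1}s_i=s_iy_i+1$. So $s_i(y_i-y_{i+1})+1$ interchanges $y_i$ and $y_{i+1}$ and has square $1-(y_i-y_{i+1})^2$. When $j_i\ne j_{i+1}$, it maps the line of $\mathbf j$ isomorphically to the line of $s_i\mathbf j$. Therefore $\operatorname{End}(Q_d)\otimes\widehat{\mathbb K}$ contains all weight-preserving maps.

On the other hand, taking symbols and restricting to diagonal matrices bounds its dimension by $\dim\operatorname{End}_T(V^{\otimes d})$. So it consists exactly of the weight-preserving maps. Lemma 4.2.2 now shows that $\kappa$ is fully faithful, and the proposition follows by taking summands. ∎

Let $\mathcal H_{\mathbb K}$ be the category of summands of the bimodules $M\otimes_{\widehat R}\widehat{\mathbb K}$, $M\in\mathcal H$. By the proposition, $\kappa$ embeds it fully faithfully in $X$-graded vector spaces. Hence every object is a sum of objects $M$ with $\dim\kappa(M)=1$, and cokernels of morphisms in $\mathcal H_{\mathbb K}$ lie in $\mathcal H_{\mathbb K}$. We say "generically" for statements after this extension of scalars.

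### 4.4. Specialization

The trivial module $\Bbbk$ is a $\widehat U$-module on which the $x_i$ act by zero. Put $\sigma(M)=M\otimes_{\widehat U}\Bbbk$, so that $\sigma(W\otimes\widehat U)=W$. The map $\widehat U\to\Bbbk$ splits over $G_0$. Hence $\sigma$ is full on summands of the $W\otimes\widehat U$. By Frobenius reciprocity it is also full on summands of the $I(W\otimes\widehat U)$.

**Proposition 4.4.1.** *For $M\in\mathcal H$ we have $\operatorname{ch}\sigma(M)=\chi(\kappa(M))$. The Weyl character of an indecomposable Soergel module is either zero or $\operatorname{ch}T_0(\lambda)$ for a $p$-regular partition $\lambda$. Each such $\lambda$ arises from exactly one indecomposable $\mathsf B(\lambda)$, up to shift.*

*Proof.* The $X$-graded pieces of $M\otimes_{\widehat U}\mathbb M_w$ are finite free $\widehat R$-modules, so their ranks can be computed generically. Generically, each simple summand of $M$ is isomorphic to the one cut out by a word. The previous proof then gives
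$$\operatorname{ch}\bigl(M\otimes_{\widehat U}\overline{\mathbb M}_w\bigr)=\sum_\mu\dim\kappa(M)_\mu\ e^{w\cdot\mu}\prod_{i<j}(1-e^{\varepsilon_j-\varepsilon_i})^{-1},$$
where $\overline{\mathbb M}_w=\mathbb M_w\otimes_{\widehat R}\Bbbk$.

We have $\operatorname{ch}\Bbbk=\sum_w\operatorname{sgn}(w)\operatorname{ch}\overline{\mathbb M}_w$. For $X$-graded highest weight modules, characters determine composition multiplicities. So this identity is preserved by the exact functor $M\otimes_{\widehat U}-$, which is a summand of tensoring with a finite-dimensional module. This proves the first claim.

Since $\sigma$ is full and endomorphism rings of indecomposables are local, $\sigma$ induces a bijection between the indecomposables of $\mathcal H$ which it does not kill and the indecomposables of $\mathcal T$. Now apply (F2), Proposition 4.3.1 and Section 3.4. ∎

## 5. Cohomology of Kac Bimodules

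### 5.1. A Complete Intersection

Choose dual bases $B_s$ of $\mathfrak g_-$ and $\beta_s$ of $\mathfrak g_-^*=S^2V$. For a $\mathfrak g$-bimodule $Y$, let
$$\mathcal C(Y)=S(S^2V)\otimes Y,\qquad\partial=\sum_s\beta_s\otimes B_s.$$
This is a complex of bimodules, and $\partial$ is $S(S^2V)$-linear. We have $H^0\mathcal C(Y)=Y^{\mathfrak g_-}$. If $Y$ is free over $\Lambda\mathfrak g_-$, then $\mathcal C(Y)$ is a sum of Koszul complexes and has no other cohomology.

For a bimodule $M$, the complex $\mathcal C(K(M))$ is the direct sum over $k\geq0$ of the complexes
$$\Lambda^k\mathfrak g_+\otimes M\to\dots\to S^{k-1}(S^2V)\otimes\mathfrak g_+\otimes M\to S^k(S^2V)\otimes M,\tag{5.1}$$
in cohomological degrees $0,\dots,k$. Let $\mathcal A_kM$ be the cokernel of the last map.

**Lemma 5.1.1.** *For $M\in\mathcal H$, the complex (5.1) is a resolution of $\mathcal A_kM$, and $\mathcal A_kM$ is torsion-free over $\widehat R$. Moreover, Lemma 4.2.2 applies to $Y=\mathcal A_1(V^{\otimes d}\otimes U)$ for every $d$.*

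*Proof.* By flat base change it suffices to treat $M=W\otimes U$ with $W=V^{\otimes d}$. Filter by PBW degree plus exterior degree. The associated graded complex of $\mathcal C(K(M))$ is $W$ tensored with the Koszul complex of the functions
$$(B,A)\mapsto\operatorname{tr}(CBA),\qquad C\in\mathfrak g_+,$$
on $\mathfrak g_-\times\mathfrak g_0$. These $\binom n2$ functions cut out the scheme $\mathfrak X=\{(B,A):BA=A^tB\}$.

Symmetric matrices of corank $c$ have codimension $\binom{c+1}2$. For such a $B$, the image of $A\mapsto BA-A^tB$ consists of the skew forms vanishing on $\ker B\times\ker B$, and has dimension $\binom n2-\binom c2$. So the corresponding stratum of $\mathfrak X$ has codimension $\binom n2+c$.

Thus $\mathfrak X$ is a complete intersection, and its smooth irreducible stratum $c=0$ is dense. It follows that the Koszul complex resolves $\Bbbk[\mathfrak X]$, and that $\Bbbk[\mathfrak X]$ is a domain. It contains $\mathcal O$, because $\mathfrak X\supset\{0\}\times\mathfrak g_0$. This proves that (5.1) is a resolution. It also shows that $\operatorname{gr}\mathcal A_kM=W\otimes\Bbbk[\mathfrak X]_k$ is torsion-free, where the subscript is the degree in $B$.

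Finally, $\Bbbk[\mathfrak X]_1$ is the cokernel of an injection $\Lambda^2V\otimes\mathcal O\to S^2V\otimes\mathcal O$, so it has rank $n$. Its fibre at $A$ is dual to $\{B:BA=A^tB\}$. If $v$ is cyclic for $A$, such a $B$ is determined by $Bv$, so the fibre has dimension $n$. Hence $\Bbbk[\mathfrak X]_1$ has projective dimension at most one and is locally free outside codimension $3$. By the Auslander–Buchsbaum formula it is reflexive. ∎

### 5.2. Degree One

For $m\in\kappa(M)$, let $b_tm\in\kappa(\mathcal A_1M)$ be the image of $v\otimes y^t(v\otimes m)$ under $V\otimes V\otimes M\to\mathcal A_1M$.

**Lemma 5.2.1.** *For $M$ in $\mathcal H$ or $\mathcal H_{\mathbb K}$ there is a natural isomorphism*
$$\kappa(\mathcal A_1M)\cong F_2\kappa(M),\qquad b_tm\mapsto\sum_{\mu,j}u_j(\mu)^t[j]m_\mu.\tag{5.2}$$
*For $Q,M\in\mathcal H$ it induces a bijection $\operatorname{Hom}(Q,\mathcal A_1M)\to\operatorname{Hom}(\kappa(Q),F_2\kappa(M))$.*

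*Proof.* By naturality we may assume $M=Q_d$. By $(\ast)$ and Lemma 5.1.1, $\kappa(\mathcal A_1M)$ is a torsion-free quotient of $F_1F_1\kappa(M)$. The kernel of $V\otimes V\otimes M\to\mathcal A_1M$ is an extension of two copies of $\Lambda^2V\otimes M$.

Consider a generic simple summand $M'$ of $M$, of weight $\mu$. The weight $\mu+2\varepsilon_j$ occurs once in $F_1F_1\kappa(M')$. On that line $y_2-y_1=1$, where $y_1,y_2$ refer to the two new factors. The relation $y_2s=sy_1+1$ forces the flip $s$ to act by $1$. So this weight does not occur in $\kappa(\Lambda^2V\otimes M')$.

The generic kernel is therefore contained in the span of the $[i][j]m$ with $i\ne j$. By the ranks in Lemma 4.2.1, it equals that span. Hence $\kappa(\mathcal A_1M)$ is the projection of $F_1F_1\kappa(M)$ to the components $[j][j]m$. This projection is $F_2\kappa(M)$, which proves (5.2).

Generically $\mathcal A_1M$ lies in $\mathcal H_{\mathbb K}$, so the map on morphisms is generically bijective. It is then bijective by Lemma 4.2.2. ∎

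### 5.3. Degree Two

Multiplication $S^2V\otimes\mathcal A_1M\to\mathcal A_2M$ factors through a surjection
$$\pi:\mathcal A_1\mathcal A_1M\to\mathcal A_2M.$$
Indeed, it sends $\partial(C\otimes\beta\otimes m)$ to the class of $\sum_s\beta_s\,([B_s,C]\beta)\otimes m+\beta\,\partial(C\otimes m)$. The second term is zero in $\mathcal A_2M$. The first vanishes because $[[B,C],B]=0$ for all $B\in\mathfrak g_-$.

**Lemma 5.3.1.** *Under (5.2), the generic kernel of $\kappa(\pi)$ is spanned by the vectors*
$$(\delta-2)[j][i]m+(-\delta-2)[i][j]m\qquad(i<j,\ m\in\kappa(M)_\mu),\tag{5.3}$$
*where $\delta=u_j(\mu)-u_i(\mu)$.*

*Proof.* Again assume $M=Q_d$. For $m\in\kappa(M)$, write $y(v\otimes m)=\sum v'\otimes m'$. Since $\sum e_{ab}\otimes e_{ba}$ is the flip on $V\otimes V$, in $V\otimes S^2V\otimes M$ we have
$$y(v\otimes v^2\otimes m)=2\,v\otimes v^2\otimes m+\sum v'\otimes v^2\otimes m'.$$
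So $b_1b_0m-b_0b_1m-2b_0b_0m$ is represented by $\sum(vv'\otimes v^2-v^2\otimes vv')\otimes m'$, which $\pi$ kills. By (5.2) this element equals
$$\sum_{\mu,i,j}\bigl(u_j(\mu+2\varepsilon_i)-u_i(\mu)-2\bigr)[j][i]m_\mu=\sum_\mu\sum_{i\ne j}\bigl(u_j(\mu)-u_i(\mu)-2\bigr)[j][i]m_\mu .$$

Generically $\pi$ is a morphism in $\mathcal H_{\mathbb K}$, so it preserves weights. Taking $m$ of weight $\mu$ and separating weights shows that the vectors (5.3) lie in the kernel. They span a space of dimension $\binom n2n^d$.

The terms of (5.1) for $k=2$ lie in $\mathcal H$, as $p\ne2$. With $N'=\binom n2$, the rank of $\kappa(\mathcal A_2M)$ is therefore
$$\left(\binom{N+1}2-NN'+\binom{N'}2\right)n^d=\binom{n+1}2n^d .$$
The source of $\kappa(\pi)$ has rank $n^{2+d}$, so we have found the whole kernel. ∎

### 5.4. Making the Relation Homogeneous

**Proposition 5.4.1.** *There is a natural isomorphism $\kappa(\mathcal A_1M)\cong F_2\kappa(M)$ which induces bijections on morphisms as in Lemma 5.2.1, and under which the generic kernel of $\kappa(\pi)$ is $\operatorname{Rel}(\kappa(M))$.*

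*Proof.* For $f\in\widehat R$, put $\langle f\rangle=f$ if $f$ is a unit, and $\langle f\rangle=1$ otherwise. Let $\theta$ be the natural generic automorphism of $F_2$ which multiplies $[j]m_\mu$ by $\prod_{h\ne j}\langle u_j(\mu)-u_h(\mu)\rangle$.

We claim that $\theta$ preserves $F_2\mathsf M$ for every completed Soergel module $\mathsf M$. For $b\in\mathbb F_p$, consider the operators which multiply $\mathsf M_\mu$ by the coefficients of $\prod_{h:\bar\mu_h=b}(1+x_hz)$. They preserve $\mathsf M$. This is clear for $\mathbf 1$, and passes to summands. It passes from $\mathsf M$ to $F_{1,a}\mathsf M$, because there the product changes by a fixed power of $1+x_jz$, and $[j]m\mapsto x_j[j]m$ preserves $F_{1,a}\mathsf M$.

On $F_{2,a}\mathsf M$, the map $\theta$ is multiplication by
$$\prod_{b\ne a}\ \prod_{h:\bar\mu_h=b}(x_j+a-b-x_h).$$
This is a polynomial in $x_j$ and the operators just considered, which proves the claim. The eigenvalues of $\theta$ are units, so $\theta^{-1}\in\widehat R[\theta]$ also preserves $F_2\mathsf M$.

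Compose (5.2) with $\theta^{-1}$. Up to a common factor, (5.3) becomes
$$\frac{\delta-2}{\langle\delta-2\rangle\langle-\delta\rangle}[j][i]m+\frac{-\delta-2}{\langle-\delta-2\rangle\langle\delta\rangle}[i][j]m .$$
If $\bar\mu_i=\bar\mu_j$, both coefficients are $1$. Otherwise $\langle-\delta\rangle=-\langle\delta\rangle$, while $(\delta-2)/\langle\delta-2\rangle=q_{ij}(\mu)$ and $(-\delta-2)/\langle-\delta-2\rangle=q_{ji}(\mu)$. In both cases the vector is proportional to (3.1). ∎

## 6. Character Formulas

### 6.1. Tilting Modules

The next result contains Theorem A.

**Theorem 6.1.1.** *Let $\lambda$ be admissible, and let $(\mathsf M_k,f_k)$ be the sequence of $\mathsf B(\lambda)$. The $k$th layer of $T(\lambda)$ is $\bigoplus_\nu T_0(\nu)^{\oplus m_{k,\nu}}$, where $m_{k,\nu}$ is the multiplicity of $\mathsf B(\nu)$ in $\mathsf M_k$, counting all shifts. In particular this layer has character $\chi(\mathsf M_k)$.*

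*Moreover, $\mathsf M_k=0$ for $k>N$. If $p>N$, then $\mathsf M_k$ is a summand of a sum of shifts of $F_1^{2k}\mathsf B(\lambda)$.*

*Proof.* Let $M_0$ be the indecomposable summand of $T_0(\lambda)\otimes\widehat U$ with $\sigma(M_0)=T_0(\lambda)$. Then $\kappa(M_0)$ is the completion of $\mathsf B(\lambda)$. Let $Y$ be the indecomposable summand of $I(M_0)$ with lowest component $M_0$. Since $\sigma$ is full, $\sigma(Y)$ is indecomposable, and so $\sigma(Y)\cong T(\lambda)$.

Let $M_k$ be the layers of $Y$, so that the $\sigma(M_k)$ are the layers of $T(\lambda)$. By (I1), $M_k$ is a summand of $\Lambda^k(S^2V)\otimes M_0$, and $Y_k^{\mathfrak g_-}$ is a summand of $\Lambda^k(\Lambda^2V)\otimes M_0$. Both lie in $\mathcal H$ by admissibility. Also $M_k=0$ for $k>N$, and $M_k$ is a summand of $V^{\otimes2k}\otimes M_0$ if $p>N$. By Proposition 4.4.1, it remains to show that $\kappa(M_k)$ is the completion of $\mathsf M_k$.

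*An exact sequence.* Fix $k\geq1$. Filter the part of $\mathcal C(Y)$ of level $|\lambda|+2k$ by the subcomplexes $\mathcal C(Y^{(i)})$. By (2.3) and Lemma 5.1.1, the $i$th section has cohomology $\mathcal A_{k-i}M_i$, in degree $k-i$ only. So the connecting maps form a complex with the same cohomology as this part of $\mathcal C(Y)$. Since $Y$ is free over $\Lambda\mathfrak g_-$, we obtain an exact sequence
$$0\to Y_k^{\mathfrak g_-}\to M_k\xrightarrow{\ d_k\ }\mathcal A_1M_{k-1}\xrightarrow{\ d_k'\ }\mathcal A_2M_{k-2}.\tag{6.1}$$
The connecting maps are $S(S^2V)$-linear, so $d'_k=\pi\circ\mathcal A_1(d_{k-1})$.

Assume by induction that the pairs $(\kappa(M_i),\kappa(d_i))$ for $i<k$ are the completions of the $(\mathsf M_i,f_i)$, using the isomorphism of Proposition 5.4.1. Let $Q\in\mathcal H$. Since $\mathcal A_2M_{k-2}$ is torsion-free, a morphism $h:Q\to\mathcal A_1M_{k-1}$ satisfies $d_k'h=0$ if and only if it does so generically. By Proposition 5.4.1, this happens if and only if $\kappa(h)$ takes values in the completion $\widehat{\mathsf Z}_k$. Thus
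$$\operatorname{Hom}(Q,\ker d'_k)=\operatorname{Hom}(\kappa(Q),\widehat{\mathsf Z}_k).$$
By (6.1) and $(\ast)$, every such morphism factors through $d_k$. So $\kappa(d_k)$ has the first property of a cover.

*Minimality.* Suppose $d_k$ kills a nonzero summand $M'$ of $M_k$. By (6.1), the inclusion of $M'$ lifts to a map $\iota:M'\to Y_k^{\mathfrak g_-}$. Let $\varpi:Y_k\to M_k\to M'$ be the projection, so that $\varpi\iota=1$.

By (I2), $\iota$ lifts to a map $M'\to\Lambda^{\rm top}\mathfrak g_-\otimes Y$. This induces $\alpha:I(M')\to Y$, which equals $\iota$ on the lowest component. Again by (I2), the projection
$$\Lambda^{\rm top}\mathfrak g_+\otimes Y/\mathfrak g_+Y\to\Lambda^{\rm top}\mathfrak g_+\otimes M'$$
extends to $Y$. By (I3) we obtain $\alpha':Y\to I(M')$, which equals $\varpi$ on $Y_k$.

The lowest level of $I(M')$ is that of $Y_k$, so $\alpha\alpha'$ kills $Y_0$. On the other hand, $1-\alpha\alpha'$ kills $\iota(M')$. Neither map is invertible, which is impossible because $\operatorname{End}(Y)$ is local.

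Hence $\kappa(d_k)$ is a cover of $\widehat{\mathsf Z}_k$. Section 3.4 and the uniqueness of covers complete the induction. ∎

### 6.2. Simple Modules

Keep the hypotheses of Theorem B. Then $\lambda^\sharp=(p^r-1)\rho+\gamma$ with $\gamma$ restricted, and $\lambda^\sharp$ is admissible by Lemma 2.4.2.

**Lemma 6.2.1.** *The module $T(\lambda^\sharp)$ is indecomposable over $G_rT$, and $T_0(\lambda^\sharp)$ is indecomposable over $G_{0,r}T$.*

*Proof.* Let $\mathcal E$ be the algebra of level-preserving endomorphisms of $T(\lambda^\sharp)$ which commute with $\mathfrak g$ and $G_{0,r}$. It contains the $G_rT$-endomorphisms, so for the first claim it suffices to show that $\mathcal E$ is local. The group $G_0$ acts on $\mathcal E$, and $\mathcal E^{G_0}$ is local.

Since $T(\lambda^\sharp)$ is a summand of $I(\mathrm{St}_r\otimes T_0(\gamma))$, the $G_0$-module $\mathcal E$ is a summand of
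$$\operatorname{Hom}_{G_{0,r}}(\mathrm{St}_r,\mathrm{St}_r\otimes W),\qquad W=\operatorname{End}_\Bbbk(T_0(\gamma))\otimes\Lambda\mathfrak g_+\otimes\Lambda\mathfrak g_- .$$
Every weight of $\mathcal E$ has the form $p^r\nu$, and is a weight of $W$ by (F4). Hence $|\nu|=0$ and
$$p^r|\nu_i-\nu_j|\le2(p-1)(n-1)+2n<2pn.$$

If $p^{r-1}\ge2n$, then $\nu=0$, and so $\mathcal E=\mathcal E^{G_0}$. The same argument without the exterior algebras applies to $T_0(\lambda^\sharp)$.

Now let $r=1$ and $p\ge3n$. The claim about $T_0(\lambda^\sharp)$ follows from (F3). The dominant weights $\nu$ above lie in the lowest alcove, so $\mathcal E$ is a semisimple $G_0$-module. Therefore $(\mathcal E/\operatorname{rad}\mathcal E)^{G_0}$ is local. The connected group $G_0$ fixes the central idempotents of $\mathcal E/\operatorname{rad}\mathcal E$, so this algebra is simple. Restriction to the lowest component maps $\mathcal E$ to the local algebra $\operatorname{End}_{G_{0,1}}(T_0(\lambda^\sharp))$, and hence to $\Bbbk$. Thus $\mathcal E/\operatorname{rad}\mathcal E=\Bbbk$. ∎

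*Proof of Theorem B.* Put $Y=T(\lambda^\sharp)$ and $\lambda'=\lambda+(p^r-p)\rho$. By Lemma 6.2.1 and (F5), $T_0(\lambda^\sharp)$ is the injective hull of $\widehat L_{0,r}(\lambda')$. By (I3) and the same lemma, $Y$ is an indecomposable injective $G_rT$-module. It contains $K(\widehat L_{0,r}(\lambda'))$, whose $\mathfrak g_+$-invariants are $\det^{n-1}\otimes\widehat L_{0,r}(\lambda')$. So $\det^{1-n}\otimes Y$ is the injective hull of $\widehat L_r(\lambda')$.

Freeness over $\Lambda\mathfrak g_+$ gives $\det^{1-n}\otimes Y^{\mathfrak g_+}\cong Y/\mathfrak g_+Y$. Hence
$$[\widehat Z_r(\mu):\widehat L_r(\lambda')]=\dim\operatorname{Hom}_{G_{0,r}T}(\widehat Z_{0,r}(\mu),Y/\mathfrak g_+Y).$$
The module $Y/\mathfrak g_+Y$ is injective by (I1). So (F4) and Theorem 6.1.1 give
$$\mathsf t(\mathsf B(\lambda^\sharp))=\operatorname{ch}\mathrm{St}_r\sum_\mu[\widehat Z_r(\mu):\widehat L_r(\lambda')]\,e^{\mu-(p^r-1)\rho}.\tag{6.2}$$
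This proves the theorem when $r=1$.

For $r>1$, choose restricted representatives of $X/pX$ which include $\lambda$, and write weights accordingly as $\nu=\nu^0+p\nu^1$. We have $\operatorname{ch}\widehat Z_r(\mu)=\operatorname{ch}\widehat Z(\mu)\operatorname{ch}\widehat Z_{0,r-1}(0)^{(1)}$. By (2.1) this equals
$$\sum_{\nu,\eta}[\widehat Z(\mu):\widehat L(\nu)]\,[\widehat Z_{0,r-1}(\nu^1):\widehat L_{0,r-1}(\eta)]\operatorname{ch}\widehat L_r(\nu^0+p\eta).$$
The module $\mathrm{St}_{r-1}$ is a composition factor of no baby Verma module except itself. Therefore
$$[\widehat Z_r(\mu):\widehat L_r(\lambda')]=[\widehat Z(\mu):\widehat L(\lambda')]=[\widehat Z(\mu-(p^r-p)\rho):\widehat L(\lambda)].$$
Substituting this into (6.2) completes the proof. ∎

## 7. Independence of the Characteristic

### 7.1. Changing the Period

From now on $\ell=n(2N+2)=n(n^2+n+2)$ and $p\ge\ell$. In particular $p>N$ and $p\ge3n$.

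We first check that every weight $\nu$ is $\phi\cdot\lambda$ for an adapted stretch. Choose $\ell$ residue classes modulo $p$ which include those of $0,\dots,n-1$, and those of $u,u+1,\dots,u+2N$ for each coordinate $u$ of $\nu+\rho$. The increasing enumeration $\phi$ of their union with $\phi(0)=0$ has the required properties.

Let $\phi$ be a stretch and $\mathsf M$ a lattice of period $\ell$ over $\Bbbk$. Relabelling each weight $\mu$ as $\phi\cdot\mu$ gives a lattice $\phi_*\mathsf M$ of period $p$. The functor $\phi_*$ is fully faithful. Since $\phi$ commutes with permutations, $\chi(\mu)\mapsto\chi(\phi\cdot\mu)$ is a well-defined linear map. We also call it $\phi_*$, so that $\chi(\phi_*\mathsf M)=\phi_*\chi(\mathsf M)$.

**Lemma 7.1.1.** *The functor $\phi_*$ preserves Soergel modules. Suppose $\phi$ is adapted to a partition $\nu$, and $\mathsf B$ is a Soergel module with $\phi_*\mathsf B=\mathsf B(\phi\cdot\nu)$. Then $\mathsf t(\phi_*\mathsf B)=\phi_*\mathsf t(\mathsf B)$.*

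*Proof.* We have $\phi_*\mathbf 1=\mathbf 1$, and
$$\phi_*F_{1,a}=F_{1,\phi(a+1)-1}\cdots F_{1,\phi(a)+1}F_{1,\phi(a)}\,\phi_* .$$
Indeed, only the moving coordinate ever has a residue strictly between $\phi(a)$ and $\phi(a+1)$, so every step after the first is a relabelling. This proves the first claim.

Now suppose that all residues of a lattice have the form $\bar\nu_i+s$ with $0\le s\le2N-c$. On such a lattice $\phi_*$ commutes with $F_c$, because $\phi$ is adapted. For $c=2$ it also preserves the factors $q_{ij}$. The module $\mathsf B$ is indecomposable, so all its weights have the content of $\nu$. In particular $F_1^{2k}\phi_*\mathsf B=\phi_*F_1^{2k}\mathsf B$ for $k\le N$.

Let $\mathsf M_k,\mathsf Z_k$ be attached to $\mathsf B$, and $\mathsf M'_k,\mathsf Z'_k$ to $\phi_*\mathsf B$. By the last assertion of Theorem 6.1.1, for $k\le N$ we have $\mathsf M'_k=\phi_*\mathsf M''_k$, where $\mathsf M_k''$ is a summand of a sum of shifts of $F_1^{2k}\mathsf B$.

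Suppose the two sequences correspond under $\phi_*$ up to index $k-1$. The preceding remarks give $\mathsf Z'_k=\phi_*\mathsf Z_k$. Since $\phi_*$ is fully faithful and preserves Soergel modules, $\mathsf M_k''\to\mathsf Z_k$ is a cover. So the sequences correspond up to index $k$. ∎

### 7.2. Changing the Field

**Lemma 7.2.1.** *Let $\mathsf B$ be an indecomposable Soergel module of period $\ell$ over $\overline{\mathbb Q}$. For all large $p$ there is an indecomposable Soergel module $\mathsf B^\Bbbk$ of period $\ell$ over $\Bbbk$ with $\chi(\mathsf B^\Bbbk)=\chi(\mathsf B)$ and $\mathsf t(\mathsf B^\Bbbk)=\mathsf t(\mathsf B)$.*

*Proof.* Each $\mathsf M_k$, $k\le N$, is the image of an idempotent on a sum of shifts of some $F_1^d\mathbf 1$. These idempotents and the maps $f_k$ are defined over a finitely generated subring $\mathbb O\subset\overline{\mathbb Q}$.

The lattices $F_1^d\mathbf 1$, $F_2\mathsf M_k$, $\mathsf Z_k$ and the morphism spaces between them are obtained from finitely generated modules by finitely many images, kernels and $\operatorname{Hom}_R$. Here preserving weights means commuting with the weight projections after their denominators are cleared, and $\operatorname{Rel}$ is the kernel of an explicit matrix over $\mathbb Z[x_1,\dots,x_n]$. By generic freeness, after inverting a nonzero element of $\mathbb O$, all these constructions commute with every base change $\mathbb O\to\Bbbk$, and the dimensions of the weight spaces are unchanged. Such a map exists for all large $p$.

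The map $f_k$ is a cover exactly when $\operatorname{Hom}(F_1^d\mathbf 1,f_k)$ is surjective and the degree zero endomorphisms $h$ of $\mathsf M_k$ with $f_kh=0$ form a nilpotent right ideal. The module $\mathsf B$ is indecomposable exactly when its degree zero endomorphism algebra has a nilpotent ideal of codimension one. After one further localization, base change preserves these conditions. ∎

**Proposition 7.2.2.** *For each partition $\nu$ there is an indecomposable Soergel module $\mathsf B^\circ(\nu)$ of period $\ell$ over $\overline{\mathbb Q}$ whose Weyl character has lexicographically leading term $\chi(\nu)$. For any such module, all large $p$, and every stretch $\phi$ adapted to $\nu$,*
$$\mathsf t(\mathsf B(\phi\cdot\nu))=\phi_*\mathsf t(\mathsf B^\circ(\nu)).$$

*Proof.* Let $\mathsf B$ be indecomposable over $\overline{\mathbb Q}$. For large $p$ and every stretch, $\phi_*\mathsf B^\Bbbk$ is an indecomposable Soergel module. By Proposition 4.4.1, $\phi_*\chi(\mathsf B)$ is zero or the character of an indecomposable tilting module. Stretches preserve the lexicographic order. So $\chi(\mathsf B)$ has nonnegative coefficients in the basis of dominant Weyl characters, with leading coefficient $1$ if it is nonzero. If its leading term is $\chi(\nu)$, then $\phi_*\mathsf B^\Bbbk=\mathsf B(\phi\cdot\nu)$ up to shift. Lemmas 7.1.1 and 7.2.1 then give the displayed formula.

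It remains to prove existence. On Weyl characters of partitions, $F_{1,a}$ adds a box of residue $a-n+1$ in all possible ways, discarding partitions with more than $n$ parts. The partition $\nu$ is $\ell$-regular because $\ell>n$. The ladder construction [LLT, §6] gives a product of these operators which sends the empty partition to a positive multiple of $\nu$ plus partitions lower in the dominance order. By nonnegativity, some indecomposable summand of the corresponding module $F_{1,a_d}\cdots F_{1,a_1}\mathbf 1$ has leading term $\chi(\nu)$. ∎

### 7.3. Proof of Theorem C

We have $\phi\cdot(\lambda+\ell\nu)=\phi\cdot\lambda+p\nu$. So it suffices to treat finitely many $\lambda$, one in each class of $X/\ell X$. Choose $\lambda$ to be $\ell$-restricted and such that the weight $\lambda^\sharp$ defined by
$$\lambda^\sharp+\rho=\ell\rho+w_0(\lambda+\rho-\ell\rho)$$
is a partition.

Let $\phi$ be adapted to $\lambda$. Then $\phi$ is adapted to $\lambda^\sharp$, the weight $\phi\cdot\lambda$ is restricted, and $(\phi\cdot\lambda)^\sharp=\phi\cdot\lambda^\sharp$ for $r=1$. Define a linear map $\Phi$ on $\mathbb Z[X]$ by $\Phi(e^\xi)=e^{\phi(\xi)}$, and put
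$$f=\sum_\nu[\widehat Z(\nu):\widehat L(\phi\cdot\lambda)]\,e^{\nu+\rho-p\rho}.$$
For large $p$, Theorem B and Proposition 7.2.2 give
$$\operatorname{alt}(p\rho)\,f=\Phi\bigl(\operatorname{alt}(\rho)\,\mathsf t(\mathsf B^\circ(\lambda^\sharp))\bigr).$$

The image of $\Phi$ is spanned by the monomials in a union of cosets of $pX$. Multiplication by $\operatorname{alt}(p\rho)$ is injective and preserves the span of each coset. Hence $f=\Phi(h)$ for some $h\in\mathbb Z[X]$. Since $\operatorname{alt}(p\rho)\Phi(h)=\Phi(\operatorname{alt}(\ell\rho)h)$ and $\Phi$ is injective,
$$h=\mathsf t(\mathsf B^\circ(\lambda^\sharp))\big/\chi((\ell-1)\rho).$$
This element depends on neither $p$ nor $\phi$. Writing $h=\sum_\mu d_{\mu\lambda}e^{\mu+\rho-\ell\rho}$ proves the theorem. ∎
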